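\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bz}{\mathbb Z}
\newcommand{\br}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\St}{\mathcal S}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Spectral measures on Ahlfors regular Salem sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B10, 28A80, 42C30}
\keywords{spectral measure, Salem measure, Ahlfors regularity, random Cantor set, quasi-product}

\begin{abstract}
For every $0<s<1$ we construct a probability measure on $[0,1]$ which is Ahlfors regular of dimension $s$, has Fourier decay $|\xi|^{-s/2}$ up to a power of $\log|\xi|$, and admits an orthonormal basis of exponentials. Spectral Salem measures on the line were recently found among Moran measures, but we show that the usual Moran construction cannot give a regular one. Our proof places random digit sets with a common orthogonal set in the fibres of a quasi-product, and completes this set by a greedy procedure.
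\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Write $e(x)=e^{2\pi ix}$ and $e_\lambda(x)=e(\lambda x)$. A compactly supported probability measure $\mu$ on $\br$ is {\it spectral}, with {\it spectrum} $\Lambda$, if $\{e_\lambda:\lambda\in\Lambda\}$ is an orthonormal basis of $L^2(\mu)$. With $\widehat\mu(\xi)=\int e(-\xi x)\,d\mu(x)$, this amounts to two requirements:
\begin{enumerate}
\item $\widehat\mu$ vanishes on $(\Lambda-\Lambda)\setminus\{0\}$;
\item the functions $e_\lambda$, $\lambda\in\Lambda$, span a dense subspace of $L^2(\mu)$.
\end{enumerate}
A set $\Lambda$ with the first property is called {\it orthogonal} for $\mu$.

\medskip

The subject goes back to Fuglede's work on tiles \cite{Fu}. Jorgensen and Pedersen \cite{JP} found the first singular continuous example, a Cantor measure with ratio $1/4$. Most later examples on the line are Moran measures
\begin{equation}\label{moran}
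\mu=\delta_{B_1/Q_1}*\delta_{B_2/Q_2}*\cdots,\qquad Q_n=N_1\cdots N_n.
\end{equation}
Here $N_n\ge2$ are integers, $B_n\subset\bz$ are finite, and $\delta_A$ is the uniform probability measure on $A$. Spectrality comes from Hadamard triples, that is, from spectra in $\bz$ for the measures $\delta_{B_n/N_n}$; see \cite{St,LW,DL,DHL}. We ask whether spectrality is compatible with the following two properties at once.

\begin{definition}
A measure $\mu$ is {\it Ahlfors $s$-regular} if, for some $C\geq 1$,
$$C^{-1}r^s\le\mu(B(x,r))\le Cr^s\qquad(x\in\supp\mu,\ 0<r\le1).$$
It is a {\it Salem measure} if $\widehat\mu(\xi)=O(|\xi|^{-\alpha/2})$ for every $\alpha<\dim_H\supp\mu$.
\end{definition}

The Jorgensen--Pedersen measure is regular, but its Fourier transform does not tend to zero. Random constructions, beginning with Salem's \cite{Sa}, give Salem measures, and regular ones were obtained by Shmerkin and Suomala \cite{SS}. However, optimal decay tends to obstruct even Fourier frames. Iosevich, Lai, Liu and Wyman \cite{ILLW} proved that the sphere has no Fourier frame. Li and Liu \cite{LL} obtained Salem measures without frames from each of the classical constructions on the line, and one of their examples is regular up to factors $r^{\pm\epsilon}$. They also observed that a weighted circular arc in the plane, which is a regular measure, is both Salem and spectral, and they asked what happens on the line.

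Lai, Shi and Xie \cite{LSX} recently constructed spectral Salem measures on the line. These are deterministic Moran measures built from character sums; see also Fu, Wang and Zhu \cite{FWZ}. This leaves the regular case, which is the true counterpart of the arc. To our knowledge, no regular spectral measure of dimension $s\in(0,1)$ on the line was known whose Fourier transform even tends to zero.

\medskip

\noindent{\bf Infinite convolutions.} A better choice of digits in \eqref{moran} will not produce such a measure.

\begin{proposition}\label{prmoran}
Let $\mu$ be given by \eqref{moran}, with $B_n\subset[-CN_n,CN_n]$ for a constant $C$. If $\widehat\mu(\xi)\to0$ as $|\xi|\to\infty$, then $\mu$ is not Ahlfors $s$-regular for any $s<1$.
\end{proposition}

\noindent{\bf Regular Salem measures.} Our main result settles the regular case for every $s$.

\begin{theorem}\label{main}
For every $0<s<1$ there is an Ahlfors $s$-regular probability measure $\mu$ on $[0,1]$ such that
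\begin{equation}\label{decay}
|\widehat\mu(\xi)|\le C|\xi|^{-s/2}(\log|\xi|)^3\qquad(|\xi|\ge2),
\end{equation}
and $\mu$ has a spectrum of the form
$$\Lambda=\{0\}\cup\bigcup_{i\ge1}\{t_ij:\ j\in\bz,\ 0<|j|\le M_i\},$$
where the $t_i$ and $M_i$ are powers of $2$. In particular $\mu$ is a spectral Salem measure.
\end{theorem}

We have not tried to optimize the power of the logarithm. A regular measure is comparable to the Hausdorff measure $\mathcal H^s$ on its support \cite[Theorem 6.9]{Ma}, so the two $L^2$ norms are equivalent. This has a consequence for the question of which measures $\mathcal H^s|_K$ have Fourier frames \cite[Question 2]{ILLW}.

\begin{corollary}
For every $0<s<1$ there is a compact Salem set $K\subset[0,1]$ with $0<\mathcal H^s(K)<\infty$ such that $L^2(\mathcal H^s|_K)$ has a Riesz basis of exponentials.
\end{corollary}

\noindent{\bf Quasi-products.} The starting point of the proof is an idea of Dutkay and Lai \cite{DL}. They place randomly chosen digit sets, all having the same spectrum, in the fibres of one measure in quasi-product form. Orthogonality in the fibres then corresponds to orthogonality of a product set for the whole measure.

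We use this idea inside the line. We write $x=(i+y)/t$, with $i$ an integer and $0\le y<1$, and regard $y$ as the base point. A random Cantor construction is steered so that all the fibres have the same finite orthogonal set $\Lambda$. Then $\Lambda+t\bz$ is orthogonal. The fibres are not spectral, so completeness needs a different mechanism, which is visible in the following example.

\begin{example}
Let $t\ge3$ be an integer, and let $\theta$ be a real trigonometric polynomial with mean zero and $|\theta|\le1$. On $[0,1]$ put
$$d\mu=\left(1+\tfrac12\cos(2\pi x)\,\theta(tx)\right)dx.$$
The set $t\bz$ is orthogonal for $\mu$, as it is for Lebesgue measure. For Lebesgue measure, $u=\cos 2\pi x$ is orthogonal to every $e_{tj}$. For $\mu$ we have $\ip{u}{e_{tj}}=\widehat\theta(j)/4$. So $t\bz$ now captures the amount $\|\theta\|_2^2/16$ of the squared norm of $u$, although no Fourier coefficient of the measure has moved by more than $\max|\widehat\theta|/4$.
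\end{example}

Some other ingredients are borrowed. The dyadic random construction is a variant of those in \cite{LP,Ch,SS}. Taking random steps inside the kernel of a system of linear constraints is familiar from discrepancy theory \cite{LM}, and the factor in the example is of Riesz product type. Our argument is one-dimensional, and we leave the following open.

\begin{conjecture}
For $d\ge2$ and $0<s<d$ there is an Ahlfors $s$-regular Salem measure on $\br^d$ with a spectrum in $\bz^d$.
\end{conjecture}

Section 2 describes a class of regular Salem measures. Section 3 shows how to run their construction with many Fourier coefficients held fixed. Section 4 builds the quasi-products and proves Theorem \ref{main}. Proposition \ref{prmoran} is proved in the appendix.

\section{Random Cantor measures}

Fix $s\in(0,1)$, and put $s'=\min(s,1-s)$ and $\eta=s'\log2$. Constants implied by $\lesssim$ and $\asymp$ depend at most on $s$.

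Let $\D_k$ be the family of half-open dyadic intervals of length $2^{-k}$ in $[0,1)$. Let $\St_k$ be the space of real functions on $[0,1)$ that are constant on each $I\in\D_k$. The Haar function $h_I$ equals $1$ on the left half of $I$, $-1$ on the right half, and $0$ elsewhere. Put $[x]_k=2^{-k}\lfloor2^kx\rfloor$ and
$$F_kg(\xi)=\int_0^1g(x)e(-\xi[x]_k)\,dx,\qquad \beta(v)=\int_0^1e(-vy)\,dy.$$
Then $|\beta(v)|=|\sin\pi v|/|\pi v|$, and
\begin{equation}\label{box}
\widehat g(\xi)=\beta(2^{-k}\xi)F_kg(\xi)\qquad(g\in\St_k,\ \xi\in\br).
\end{equation}
The function $F_kg$ is $2^k$-periodic and has Lipschitz constant at most $2\pi\|g\|_1$. Hence, with $\mathcal N_k=2^{-k}\bz\cap[0,2^k)$, a set of $4^k$ points,
\begin{equation}\label{net}
\|F_kg\|_\infty\le\max_{\mathcal N_k}|F_kg|+2\pi2^{-k}\|g\|_1.
\end{equation}

All our random choices are made through the next lemma.

\begin{lemma}\label{signs}
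Let $k\ge1$. Suppose we are given at most $8^k$ families $(A_i)_{i\in\mathcal I}$ with the same finite index set. Each family consists either of complex numbers or of Hermitian matrices of a fixed size at most $2^k$. Then there are signs $\epsilon_i=\pm1$ such that every family satisfies
$$\Big\|\sum_i\epsilon_iA_i\Big\|\le3\sqrt k\,\Big\|\sum_iA_i^*A_i\Big\|^{1/2}.$$
\end{lemma}

\begin{proof}
Replace a number $z$ by the matrix $\left(\begin{smallmatrix}0&z\\ \bar z&0\end{smallmatrix}\right)$. For Hermitian $m\times m$ matrices and independent uniform signs, the matrix Rademacher inequality \cite[Theorem 4.1]{Tr} states that
$$\mathbb P\Big(\Big\|\sum\epsilon_iA_i\Big\|\ge v\Big)\le2m\exp\Big(-\frac{v^2}{2\|\sum A_i^2\|}\Big).$$
So the probability that some family fails is at most $8^k\cdot2^{k+1}e^{-9k/2}<1$.
\end{proof}

Let $f\in\St_k$ be a probability density. An interval $I\in\D_k$ is {\it charged} if $\int_If>0$, and {\it light} if $0<\int_If<2^{-sk}$. A {\it pruning} of $f$ is a function
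$$f^\sharp=f\cdot\Big(1+\sum_{I\text{ light}}\epsilon_Ih_I\Big),\qquad\epsilon_I=\pm1.$$
Thus each light interval passes all of its mass to one of its halves.

\begin{definition}\label{adm}
A sequence of probability densities $f_k\in\St_k$, $k\ge1$, is {\it admissible} if $f_1=1$ and $f_{k+1}=q_kf_k^\sharp$, where $f_k^\sharp$ is a pruning of $f_k$, the function $q_k\in\St_{k+1}$ is positive, and the following hold.
\begin{itemize}
\item[(A1)] $|\log q_k|\le\eta$.
\item[(A2)] $|\log q_k|\le1/k$, unless $k$ belongs to a set of {\it exceptional levels}. Any two exceptional levels $k<k'$ satisfy $k'\ge4k$.
\item[(A3)] $\|F_{k+1}(f_{k+1}-f_k)\|_\infty\le10k^32^{-sk/2}$.
\end{itemize}
\end{definition}

\begin{lemma}\label{exist}
There is an admissible sequence with no exceptional levels.
\end{lemma}

\begin{proof}
Take $q_k=1$. For every $\xi$,
$$\sum_{I\text{ light}}|F_{k+1}(f_kh_I)(\xi)|^2\le\sum_{I\text{ light}}\Big(\int_If_k\Big)^2\le2^{-sk}.$$
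Lemma \ref{signs}, applied at the points of $\mathcal N_{k+1}$, and \eqref{net} give (A3).
\end{proof}

We write $X_0=[0,\frac12)$ and $X_1=[\frac12,1)$.

\begin{proposition}\label{limit}
For an admissible sequence, the measures $f_k\,dx$ converge weakly to an Ahlfors $s$-regular probability measure $\mu$ satisfying \eqref{decay}. Moreover $\mu(X_0)>0$, $\mu(X_1)>0$, and
\begin{equation}\label{tail}
\|\widehat\mu-\widehat{f_K}\|_\infty\lesssim K^32^{-sK/2}\qquad(K\ge1).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{box} and (A3),
$$|\widehat{f_{k+1}}(\xi)-\widehat{f_k}(\xi)|\le10k^32^{-sk/2}\min(1,2^{k+1}/|\xi|).$$
Summing over $k$ gives the convergence and \eqref{tail}. Since $|\widehat{f_1}(\xi)|\le1/|\xi|$ and $s/2<1$, it also gives \eqref{decay}.

We claim that $z=2^{sk}\int_If_k$ lies in $[\frac12,2]$ for every charged $I\in\D_k$. This holds for $k=1$. If $1\le z\le2$, both halves of $I$ are charged at the next level, with new values $2^{s-1}zq$. If $\frac12\le z<1$, one half is charged, with new value $2^szq$. In both cases $q$ is a value of $q_k$, so $2^{-s}\le q\le2^{1-s}$ by (A1). The claim follows by induction.

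Fix a charged $I\in\D_k$. Prunings at levels $j\ge k$ preserve the mass of $I$. By (A1) and (A2), $\sum_{k\le j<4k}\|\log q_j\|_\infty\le4$. Hence $\int_If_l\asymp2^{-sk}$ for $k\le l\le4k$. For $g\in\St_j$ with $j\ge k$, discrete Fourier inversion gives
$$\Big|\int_Ig\Big|\le\|F_jg\|_\infty\,2^{-j}\sum_{\gamma=0}^{2^j-1}\Big|\sum_{x\in I\cap2^{-j}\bz}e(\gamma x)\Big|\lesssim j\|F_jg\|_\infty.$$
So (A3) gives $|\int_I(f_l-f_{4k})|\lesssim k^42^{-2sk}$ for $l\ge4k$. Therefore, once $k$ is large in terms of $s$,
$$\int_If_l\asymp2^{-sk}\qquad\text{for all }l\ge k.$$

Uncharged intervals stay uncharged. An open ball of radius $2^{-k}$ meets at most three intervals of $\D_k$, so it has $\mu$-measure $\lesssim2^{-sk}$. Every point of $\supp\mu$ lies in $\overline I$ for some charged $I\in\D_k$, and $\mu(\overline I)\gtrsim2^{-sk}$. This proves regularity. Finally, $\mu$ has no atoms, and each $X_i$ contains charged intervals of every level, so $\mu(X_i)>0$.
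\end{proof}

\section{Pruning with prescribed Fourier coefficients}

A random pruning disturbs the Fourier coefficients on which orthogonality depends. We restore them by a small change of weights. To keep the correction linear in the random signs, we prune one half of $[0,1)$ and correct on the other. This requires the exponentials to be quantitatively independent on each half.

\begin{definition}
Let $k\ge1$, $\kappa\ge1$ and $0\le f\in\St_k$. A finite set $\Gamma\subset\bz$ is {\it $\kappa$-stable for $f$ at level $k$} if, for $i=0,1$ and all $c\in\mathbb C^\Gamma$,
\begin{equation}\label{stable}
\kappa^{-1}\|c\|^2\le\int_{X_i}\Big|\sum_{\gamma\in\Gamma}c_\gamma e(\gamma[x]_k)\Big|^2f(x)\,dx\le\kappa\|c\|^2.
\end{equation}
\end{definition}

The elements of a stable set are distinct modulo $2^k$. Stability depends only on their residues, and it passes to subsets.

\begin{lemma}\label{lift}
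If $\Gamma$ is $\kappa$-stable for $f\in\St_k$ at level $k$, then $\Gamma\cup(\Gamma+2^k)$ is $\kappa$-stable for $f$ at level $k+1$.
\end{lemma}

\begin{proof}
Let $c_\gamma$ and $c'_\gamma$ be the coefficients at $\gamma$ and $\gamma+2^k$. On the left and right halves of any $I\in\D_k$, the level $k+1$ sum equals respectively
$$\sum_\gamma(c_\gamma+c'_\gamma)e(\gamma[x]_k)\quad\text{and}\quad\sum_\gamma(c_\gamma-c'_\gamma)e(\gamma2^{-k-1})e(\gamma[x]_k).$$
The two halves have equal mass, and $\frac12\|c+c'\|^2+\frac12\|c-c'\|^2=\|c\|^2+\|c'\|^2$.
\end{proof}

\begin{proposition}\label{step}
There is an absolute constant $C_0$ with the following property. Let $f\in\St_k$ be a probability density, $k\geq1$. Let $\Gamma$ be $\kappa$-stable for $f$ at level $k+1$, with $0\in\Gamma$ and $\Gamma\equiv-\Gamma\pmod{2^{k+1}}$. Suppose that
$$\delta:=C_0\big(\kappa^3k\,2^{-sk}\,\#\Gamma\big)^{1/2}\le1.$$
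Then there are a pruning $f^\sharp$ and a positive $q\in\St_{k+1}$ with $|\log q|\le\delta$ such that $f'=qf^\sharp$ is a probability density and
\begin{enumerate}
\item $\widehat{f'}=\widehat f$ on $\Gamma+2^{k+1}\bz$;
\item $\|F_{k+1}(f'-f)\|_\infty\le C_0\kappa(k2^{-sk})^{1/2}$;
\item $\Gamma$ is $\kappa e^\delta$-stable for $f'$ at level $k+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
In this proof the implied constants are absolute. Put $l=k+1$, $m=\#\Gamma\le2^l$ and $\chi_\xi(x)=e(\xi[x]_l)$. The complex span $V$ of $\{\chi_\gamma:\gamma\in\Gamma\}$ is closed under conjugation.

We first treat one half $X\in\{X_0,X_1\}$. Let $X'$ be the other half, and let $I$ range over the intervals in $X$ that are light for $f$. Suppose that $g\in\St_l$ is a probability density, that $\Gamma$ is $2\kappa$-stable for $g$ at level $l$, and that $m_I:=\int_Ig\le2\cdot2^{-sk}$ for all these $I$.

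Let $\ip\cdot\cdot$ and $\|\cdot\|_*$ be the inner product and norm of $L^2(X',g\,dx)$. By stability, $\|\cdot\|_*$ is a norm on $V$. So there is a unique $p_I\in V$ with
$$\ip{p_I}{v}=\int gh_I\overline v\,dx\qquad(v\in V),$$
and by uniqueness $p_I$ is real. The Cauchy--Schwarz inequality and stability give
\begin{equation}\label{bessel}
\sum_I|\ip{p_I}{v}|^2\le\sum_Im_I\int_I|v|^2g\le8\kappa^22^{-sk}\|v\|_*^2\qquad(v\in V).
\end{equation}
For signs $\epsilon_I$ put
$$p=\sum_I\epsilon_Ip_I,\qquad g'=g\cdot\Big(1+\sum_I\epsilon_Ih_I-p\mathbf 1_{X'}\Big).$$
For every choice of signs, $F_l(g'-g)$ vanishes on $\Gamma$, hence on $\Gamma+2^l\bz$. In particular $\int g'=1$. We choose the signs using three estimates.

\medskip

\noindent{\bf The weights.} Stability gives $|v(x)|^2\le2\kappa m\|v\|_*^2$ for $v\in V$ and $x\in[0,1)$. So $v(x)=\ip v{K_x}$ for some $K_x\in V$ with $\|K_x\|_*^2\le2\kappa m$. By \eqref{bessel},
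\begin{equation}\label{var1}
\sum_I|p_I(x)|^2\le16\kappa^3m2^{-sk}.
\end{equation}

\noindent{\bf The Fourier transform.} Let $\Pi$ be the orthogonal projection of $L^2(X',g\,dx)$ onto $V$. For real $\xi$,
$$F_l(g'-g)(\xi)=\sum_I\epsilon_Iz_I(\xi),\qquad z_I(\xi)=F_l(gh_I)(\xi)-\ip{p_I}{\Pi\chi_\xi}.$$
We have $\sum m_I^2\le2\cdot2^{-sk}$ and $\|\Pi\chi_\xi\|_*\le1$. So \eqref{bessel} gives
\begin{equation}\label{var2}
\sum_I|z_I(\xi)|^2\lesssim\kappa^22^{-sk}.
\end{equation}

\noindent{\bf The Gram matrix.} Let $\Phi=(\chi_\gamma)_{\gamma\in\Gamma}$, a column vector. The matrix $G=\int_X\Phi\Phi^*g$ has its eigenvalues in $[1/(2\kappa),2\kappa]$. Passing from $g$ to $g'$ replaces it by $G+\sum\epsilon_IA_I$, where $A_I=\int\Phi\Phi^*gh_I$. Write $A_I=m_1P_1-m_2P_2$, where $m_1,m_2$ are the masses of the two halves of $I$ and $P_1,P_2$ are the values of $\Phi\Phi^*$ on them. Since $P_i^2=mP_i$, in the order of Hermitian matrices we have
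$$A_I^2\le2m(m_1^2P_1+m_2^2P_2)\le2m\,m_I\int_I\Phi\Phi^*g.$$
Hence
\begin{equation}\label{var3}
\Big\|\sum_IA_I^2\Big\|\le8\kappa m2^{-sk}.
\end{equation}

Apply Lemma \ref{signs}, with $l$ in place of $k$, to the families in \eqref{var1} (one for each interval of $\D_l$), in \eqref{var2} (one for each $\xi\in\mathcal N_l$), and in \eqref{var3}. If $C_0$ is large enough, we obtain signs with
$$\|p\|_\infty\le\frac\delta8,\qquad\Big\|\sum_I\epsilon_IA_I\Big\|\le\frac\delta{16\kappa},\qquad\|F_l(g'-g)\|_\infty\le\frac{C_0}2\kappa(k2^{-sk})^{1/2}.$$
For the last bound we used \eqref{net}, noting that $g'\ge0$ and so $\|g'-g\|_1\le2$. The first two bounds show that passing from $g$ to $g'$ multiplies each integral in \eqref{stable}, on $X'$ and on $X$, by a factor in $[1-\delta/8,1+\delta/8]$.

\medskip

Now carry out this operation with $g=f$ and $X=X_0$. The result satisfies the hypotheses on $g$ for $X=X_1$, so we may carry it out again on that half. The final density has the form $qf^\sharp$ with $|q-1|\le\delta/8$. Property (1) follows from \eqref{box}, and (2) and (3) follow by combining the bounds for the two operations.
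\end{proof}

\section{Quasi-products and completeness}

We begin with the decomposition into fibres. Let $t=2^b$. For a bounded function $f$ on $[0,1)$ and $y\in[0,1)$, define the {\it fibre}
$$\nu_y=\frac1t\sum_{i=0}^{t-1}f\Big(\frac{i+y}t\Big)\delta_{i/t}.$$
The substitution $x=(i+y)/t$ gives
\begin{equation}\label{fibre}
\widehat f(\gamma+tj)=\int_0^1\widehat{\nu_y}(\gamma)\,e\big(-(j+\gamma/t)y\big)\,dy\qquad(\gamma,j\in\bz).
\end{equation}
All the fibres of a function in $\St_b$ are equal. The next lemma plays the role of the correspondence in \cite{DL} between product spectra and spectra of fibres.

\begin{lemma}\label{qp}
Let $f_b\in\St_b$ have fibre $\nu$, and let $f$ have fibres $\nu_y$. If $\widehat f=\widehat{f_b}$ on $\gamma+t\bz$, then $\widehat{\nu_y}(\gamma)=\widehat\nu(\gamma)$ for almost every $y$.
\end{lemma}

\begin{proof}
By \eqref{fibre}, all Fourier coefficients of $y\mapsto(\widehat{\nu_y}(\gamma)-\widehat\nu(\gamma))e(-\gamma y/t)$ vanish.
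\end{proof}

We also need an estimate for the partial sums $S_M\theta=\sum_{|j|\le M}\widehat\theta(j)e_j$.

\begin{lemma}\label{dirichlet}
Let $L=2^\ell$, let $\theta\in\St_{\ell+1}$ take the values $\pm1$, and let $M\ge(\ell+1)L$. Then $\|S_M\theta\|_2^2\ge4/\pi^2$ and $\|S_M\theta\|_\infty\le C_1$, where $C_1$ is absolute.
\end{lemma}

\begin{proof}
Parseval's identity gives $\sum_{-L<j\le L}|F_{\ell+1}\theta(j)|^2=1$, and $|\beta(j/(2L))|\ge2/\pi$ for these $j$. So the first bound follows from \eqref{box}.

The integral of the Dirichlet kernel of order $M$ over an arc at distance $d$ from $0$ is at most an absolute constant times $\min(1,1/(Md))$. Summing over the $2L$ arcs on which $\theta$ is constant bounds $|S_M\theta|$ by an absolute constant times $1+(L/M)\sum_{i\le L}1/i$, which is bounded.
\end{proof}

\begin{definition}
A {\it system} $(f_k;\Lambda)$ consists of an admissible sequence with finitely many exceptional levels and a finite set $\Lambda=-\Lambda\subset\bz$, containing $0$, which is orthogonal for $f_k\,dx$ for all large $k$.
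\end{definition}

The set $\Lambda$ is then orthogonal for the limit measure $\mu$. For a real trigonometric polynomial $u$ with $|u|\le1$, put
$$r=u-\sum_{\lambda\in\Lambda}\ip u{e_\lambda}_{L^2(\mu)}e_\lambda,\qquad\rho=\int r^2\,d\mu,\qquad\sigma=\max_{[0,1]}|r|.$$
The residual $r$ is real, and $\rho\le\min(1,\sigma^2)$. The following proposition reduces $\rho$ while controlling $\sigma$.

\begin{proposition}\label{extend}
There are $c,C>0$, depending only on $s$, with the following property. Let $(f_k;\Lambda)$ be a system, let $u$ be as above with $\rho>0$, and let $K\ge1$. Then there is a system $(\tilde f_k;\tilde\Lambda)$ with $\tilde f_k=f_k$ for $k\le K$ and
$$\tilde\Lambda=\Lambda\cup\{tj:0<|j|\le M\},$$
where $t$ and $M$ are powers of $2$, whose residual satisfies
\begin{equation}\label{gain}
\tilde\rho\le\rho-c\,\frac{\rho^2}{\sigma^2},\qquad\tilde\sigma^2\le\sigma^2+C.
\end{equation}
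Its exceptional levels are those of $(f_k)$ together with one new level.
\end{proposition}

\begin{proof}
Let $n$ be a large integer, and put
$$w=\lfloor sn-\tfrac72\log_2n\rfloor,\qquad b=n-w,\qquad t=2^b,\qquad M=2^{w-3}.$$
Let $L=2^\ell$ satisfy $M/(2n)<L\le M/n$. Note that $b\ge(1-s)n$. The symbols $O$ and $o$ refer to $n\to\infty$, and may depend on the given system and on $u$.

Let $S$ be the union of $\Lambda$ and the set of frequencies of $u$. It is symmetric and contains $0$. Put
$$\Gamma_1=S+S,\qquad\Gamma_2=S+S+S.$$
We take $n$ so large that $b\ge K$, that $b$ exceeds four times every exceptional level, that $\Lambda$ is orthogonal for $f_b\,dx$, and that $\Gamma_2\subset(-t/2,t/2)$. We set $\tilde f_k=f_k$ for $k\le b$.

Let $\nu$ be the fibre of $f_b$. Then $\widehat\nu(\gamma)=F_bf_b(\gamma)=\widehat{f_b}(\gamma)/\beta(\gamma/t)$ for $|\gamma|<t$. So $\Lambda$ is orthogonal for $\nu$. Also $\nu\to\mu$ weakly as $n\to\infty$.

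By Proposition \ref{limit}, $\mu$ has no atoms and charges both halves. A nonzero trigonometric polynomial has finitely many zeros in $[0,1]$. So the Gram matrices of $(e_\gamma)_{\gamma\in\Gamma_2}$ in $L^2(X_i,\mu)$ are positive definite. By weak convergence, there is a $\kappa$ independent of $n$ such that $\Gamma_2$ is $\kappa$-stable for $f_b$ at level $b$ for all large $n$.

For $k\ge b$ put
$$\delta_k=C_0\Big((8\kappa)^3k\,2^{-sk}\cdot\#\Gamma_2\cdot2^{\min(k+1,n)-b}\Big)^{1/2}.$$
Since $2^{w-sn}\le n^{-7/2}$ and $k\le n(1+|k-n|)$, we have
$$\delta_k=O\Big(n^{-5/4}(1+|k-n|)^{1/2}\,2^{-s'|k-n|/2}\Big)$$
uniformly in $k$. Consequently
\begin{equation}\label{small}
\sum_{k\ge b}\delta_k=o(1),\qquad\sup_{k\ge b}k\delta_k=o(1).
\end{equation}
Below, Proposition \ref{step} is applied at levels $k\ge b$, with stability constant at most $8\kappa$ and with at most $\#\Gamma_2\cdot2^{\min(k+1,n)-b}$ frequencies. Its parameter $\delta$ is then at most $\delta_k$. For large $n$, each such application satisfies (A1), satisfies (A2) without being exceptional, and satisfies (A3) with $1$ in place of $10$.

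\medskip

\noindent{\bf Step 1. The quasi-product.} For $b\le k\le n$ let
$$\Gamma^{(k)}=\Gamma_2+t\{0,1,\dots,2^{k-b}-1\}.$$
Then $\Gamma^{(k+1)}=\Gamma^{(k)}\cup(\Gamma^{(k)}+2^k)$. Also $\Gamma^{(k)}+2^k\bz=\Gamma_2+t\bz$, which is symmetric. For $k=b,\dots,n-1$, apply Lemma \ref{lift}, and then Proposition \ref{step} with the set $\Gamma^{(k+1)}$. By \eqref{small}, the stability constant stays below $2\kappa$.

This defines $\tilde f_k$ for $b<k<n$, and a provisional density $f\in\St_n$ at level $n$. The set $\Gamma^{(n)}$ is $2\kappa$-stable for $f$ at level $n$, and $\widehat f=\widehat{f_b}$ on $\Gamma_2+t\bz$. By Lemma \ref{qp}, the fibres of $f$ satisfy
\begin{equation}\label{common}
\widehat{\nu_y}(\gamma)=\widehat\nu(\gamma)\qquad(\gamma\in\Gamma_2,\ \text{a.e. }y).
\end{equation}
In particular they are probability measures with the common orthogonal set $\Lambda$.

\medskip

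\noindent{\bf Step 2. Reweighting the fibres.} Put
$$a=\frac\eta{8\sigma}\Big(u-\sum_{\lambda\in\Lambda}\ip u{e_\lambda}_{L^2(\nu)}e_\lambda\Big),\qquad A(\gamma)=\int a\,e_{-\gamma}\,d\nu.$$
Then $a$ is a real trigonometric polynomial with frequencies in $S$, and $A$ vanishes on $\Lambda$. As $n\to\infty$, $a$ converges uniformly to $\eta r/(8\sigma)$. Hence $|a|\le\eta/4$ for large $n$, and
\begin{equation}\label{tau}
\tau_n:=\int au\,d\nu\ \longrightarrow\ \tau:=\frac{\eta\rho}{8\sigma}.
\end{equation}

With $\{tx\}$ the fractional part of $tx$, let
$$\theta=\sum_{J\in\D_\ell}\epsilon_Jh_J,\qquad g(x)=f(x)\,a([x]_b)\,\theta(\{tx\}).$$
Since $\ell+1\le w$, we have $g\in\St_n$. By \eqref{common} with $\gamma=0$, the part of $g$ coming from each of the $L$ intervals $J$ has $L^1$ norm at most $1/L$. By Lemma \ref{signs} and \eqref{net}, we can choose the signs so that
\begin{equation}\label{gsmall}
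\|F_ng\|_\infty\le3\sqrt{n/L}+2\pi2^{-n}=O(n^{11/4}2^{-sn/2}).
\end{equation}

The fibres of $g$ are $\theta(y)\,a\,\nu_y$. For $\gamma\in\Gamma_1$ we have $\gamma-S\subset\Gamma_2$, so \eqref{common} gives $\widehat{a\nu_y}(\gamma)=A(\gamma)$. By \eqref{fibre}, for $\gamma\in\Gamma_1$ and $j\in\bz$,
\begin{equation}\label{fg}
\widehat f(\gamma+tj)=\widehat\nu(\gamma)\beta(j+\gamma/t),\qquad\widehat g(\gamma+tj)=A(\gamma)\widehat\theta(j+\gamma/t).
\end{equation}

The values of $\widehat g$ on $\Gamma_1$ are very small, but they must be removed exactly. Each $h_J$ has mean zero, so $|\widehat\theta(v)|\le2\pi|v|/L$. By \eqref{fg} and \eqref{box},
$$F_ng(\gamma)=O\big(1/(tL)\big)=O(n2^{-n})\qquad(\gamma\in\Gamma_1).$$
Let
$$\Gamma'=\Gamma_1+t\{-2M,\dots,2M\}.$$
This set is symmetric. Since $4M+1\le2^w$, its elements are congruent modulo $2^n$ to distinct elements of $\Gamma^{(n)}$. So $\Gamma'$ is $2\kappa$-stable for $f$ at level $n$. Inverting the Gram matrix, we find a unique function $p(x)=\sum_{\gamma\in\Gamma'}c_\gamma e(\gamma[x]_n)$ with
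$$F_n(pf)=F_ng\ \text{ on }\Gamma_1,\qquad F_n(pf)=0\ \text{ on }\Gamma'\setminus\Gamma_1.$$
Its coefficients satisfy $\|c\|=O(n2^{-n})$, and by uniqueness $p$ is real. Since $\#\Gamma'\le2^n$,
\begin{equation}\label{psmall}
\|F_n(pf)\|_\infty\le\|p\|_\infty=O(n2^{-n/2}).
\end{equation}

Define
$$\tilde f_n(x)=f(x)+g(x)-p(x)f(x)=f(x)\Big(1+a([x]_b)\theta(\{tx\})-p(x)\Big).$$
For large $n$ the last factor differs from $1$ by at most $\eta/3$, and its logarithm is at most $2\eta/3$ in absolute value. As $0\in\Gamma_1$, the function $\tilde f_n$ is a probability density. The passage from $\tilde f_{n-1}$ to $\tilde f_n$ satisfies (A1) by \eqref{small}, and (A3) by \eqref{gsmall} and \eqref{psmall}. We declare the level $n-1$ exceptional. The set $\Gamma'$ is $4\kappa$-stable for $\tilde f_n$ at level $n$.

\medskip

\noindent{\bf Step 3. Orthogonality.} For every $k\ge n$, apply Lemma \ref{lift}, pass to the subset $\Gamma'$, and apply Proposition \ref{step} with this set. By \eqref{small}, the stability constant stays below $8\kappa$. We obtain an admissible sequence $(\tilde f_k)$ with a limit $\tilde\mu$.

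On $\Gamma'$, the transform $\widehat{\tilde\mu}$ equals $\widehat{\tilde f_k}$ for every $k\ge n$. By \eqref{fg} and the choice of $p$, for $\gamma\in\Gamma_1$ we have
\begin{align}
\widehat{\tilde\mu}(\gamma)&=\widehat{f_b}(\gamma),\label{low}\\
\widehat{\tilde\mu}(\gamma+tj)&=\widehat\nu(\gamma)\beta(j+\gamma/t)+A(\gamma)\widehat\theta(j+\gamma/t)\qquad(0<|j|\le2M).\label{high}
\end{align}
A nonzero element of $\tilde\Lambda-\tilde\Lambda$ either lies in $\Lambda-\Lambda$, or equals $\lambda+tj$ with $\lambda\in\Lambda$ and $0<|j|\le2M$. In the first case \eqref{low} vanishes. In the second case \eqref{high} vanishes: we have $A(\lambda)=0$, and $\widehat\nu(\lambda)=0$ if $\lambda\ne0$, while $\beta(j)=0$ if $\lambda=0$. Thus $(\tilde f_k;\tilde\Lambda)$ is a system.

\medskip

\noindent{\bf Step 4. The new residual.} Write $u=\sum_{\alpha\in S}u_\alpha e_\alpha$. By \eqref{high}, for $0<|j|\le M$,
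$$\ip u{e_{tj}}_{L^2(\tilde\mu)}=\sum_\alpha u_\alpha\widehat{\tilde\mu}(tj-\alpha)=\widehat\Psi(j),$$
where
$$\Psi(y)=\sum_\alpha u_\alpha\big(\widehat\nu(-\alpha)+A(-\alpha)\theta(y)\big)e(\alpha y/t),\qquad0\le y<1.$$
Uniformly in $y$, we have $\Psi(y)=\int u\,d\nu+\tau_n\theta(y)+O(1/t)$. The operator $S_M$ has norm $O(n)$ on $L^\infty$, and $\widehat\theta(0)=0$. Hence
$$T:=\sum_{0<|j|\le M}\widehat\Psi(j)e_j=\tau_nS_M\theta+O(n/t)$$
uniformly, and $n/t\to0$.

By \eqref{low}, $\widehat{\tilde\mu}\to\widehat\mu$ on $\Gamma_1$. So $\int u^2\,d\tilde\mu$ and the coefficients $\ip u{e_\lambda}_{L^2(\tilde\mu)}$, $\lambda\in\Lambda$, converge to their values for $\mu$. It follows that
$$\tilde r(x)=r(x)-T(tx)+o(1)\ \text{ uniformly},\qquad\tilde\rho=\rho-\|T\|_{L^2[0,1]}^2+o(1).$$
Lemma \ref{dirichlet} applies, since $M\ge nL\ge(\ell+1)L$. Together with \eqref{tau} and $\tau>0$, it gives for large $n$
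$$\tilde\rho\le\rho-\tau^2/3,\qquad\tilde\sigma\le\sigma+2C_1\tau.$$
Since $\tau=\eta\rho/(8\sigma)$, $\tau\sigma\le1$ and $\tau\le1$, this proves \eqref{gain}.
\end{proof}

The supremum norm of the residual may grow at each step, which slows down the gain. The growth in \eqref{gain} is just slow enough.

\begin{proof}[Proof of Theorem \ref{main}]
Let $(u_i)_{i\ge1}$ be a sequence of functions of the form $\cos2\pi jx$ or $\sin2\pi jx$, $j\geq1$, in which each of these occurs infinitely often. Let $\Sigma_0$ be the system formed by the sequence of Lemma \ref{exist} and $\Lambda_0=\{0\}$, and put $K_0=1$.

Suppose that $\Sigma_{i-1}$ and $K_{i-1}$ have been chosen. Apply Proposition \ref{extend} repeatedly with $u=u_i$ and $K=K_{i-1}$, for as long as $\rho\ge1/i$. The successive values satisfy
$$\sigma_j^2\le\sigma_0^2+Cj,\qquad0\le\rho_{j+1}\le\rho_j-\frac{c}{i^2(\sigma_0^2+Cj)}.$$
The harmonic series diverges, so the process stops after finitely many steps. We obtain a system $\Sigma_i$ which agrees with $\Sigma_{i-1}$ up to level $K_{i-1}$. Its frequency set $\Lambda_i$ contains $\Lambda_{i-1}$. Its limit measure $\mu_i$ and the residual $r_i$ of $u_i$ satisfy $\int r_i^2\,d\mu_i<1/i$.

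The function $r_i^2$ is a trigonometric polynomial. So by \eqref{tail} we can choose $K_i>K_{i-1}$ such that
\begin{equation}\label{keep}
\int r_i^2\,d\mu'<2/i
\end{equation}
for the limit $\mu'$ of every admissible sequence which agrees with $\Sigma_i$ up to level $K_i$.

Let $(f_k)$ be the sequence which agrees with $\Sigma_i$ up to level $K_i$ for every $i$. It is admissible, with the union of the exceptional levels of the $\Sigma_i$ as its exceptional levels. By Proposition \ref{limit}, its limit $\mu$ is Ahlfors $s$-regular and satisfies \eqref{decay}.

The set $\Lambda=\bigcup_i\Lambda_i$ has the stated form. By \eqref{tail}, $\widehat{\mu_j}\to\widehat\mu$, and $\Lambda_i$ is orthogonal for $\mu_j$ whenever $j\ge i$. Hence $\Lambda$ is orthogonal for $\mu$.

By \eqref{keep}, the squared distance in $L^2(\mu)$ from $u_i$ to the span of $\{e_\lambda:\lambda\in\Lambda\}$ is less than $2/i$. The closed span therefore contains every trigonometric polynomial. These are dense in $L^2(\mu)$, because $\mu$ is carried by $[0,1]$ and has no atoms. Thus $\Lambda$ is a spectrum for $\mu$.
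\end{proof}

\section{Appendix: Moran measures with Fourier decay}

\begin{proof}[Proof of Proposition \ref{prmoran}]
Let $\omega_n$ be the rescaled tail
$$\omega_n=\delta_{B_{n+1}/N_{n+1}}*\delta_{B_{n+2}/(N_{n+1}N_{n+2})}*\cdots.$$
It is supported in $[-2C,2C]$, and $\supp\mu$ contains a translate of $Q_n^{-1}\supp\omega_n$. The first $n$ factors in \eqref{moran} are carried by $Q_n^{-1}\bz$. So for each integer $j\ne0$,
$$\widehat{\omega_n}(j)=\widehat\mu(Q_nj)\to0\qquad(n\to\infty).$$
Thus the images of $\omega_n$ in $\br/\bz$ converge weakly to Lebesgue measure.

Fix $m\geq1$. For large $n$, the support of $\omega_n$ contains $m$ points with mutual distances at least $1/(2m)$. So some ball of radius $(4C+1)/Q_n$ centred on $\supp\mu$ contains $m$ disjoint open balls of radius $1/(4mQ_n)$ centred on $\supp\mu$. If $\mu$ were Ahlfors $s$-regular, comparing their measures would bound $m^{1-s}$ independently of $m$. This is impossible when $s<1$.
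\end{proof}

\end{document}
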